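\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Ass}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title[Kac's problem on weighted lacunary sums]{Kac's Problem on Weighted Lacunary Sums\\ without Diophantine or Variance Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(n_k)$ be an integer sequence with Hadamard gaps, let $(c_{k,N})$ be bounded real weights, and let $f$ be a periodic mean-zero function with any positive amount of Sobolev regularity. We determine the asymptotic distribution of
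\[
S_N(x)=\sum_{k\le N}c_{k,N}f(n_kx)
\]
under the sole hypothesis that $\|S_N\|_2\to\infty$. The normalized sums are always asymptotic to a variance mixture of Gaussians. They satisfy the central limit theorem if and only if an explicit weighted count of the solutions of $jn_k-j'n_\ell=m$ is $o(\|S_N\|_2^2)$, uniformly in $m\ge1$. This answers a question of Kac, and removes both the Diophantine hypothesis and the lower bound on the variance from a theorem of Fr\"uhwirth and Hauke-Treuer. The main step is a rigidity theorem: along lacunary sequences, the variance can be of smaller order than $\sum_kc_{k,N}^2$ only if $f$ is a coboundary.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $(n_k)_{k\in\N}$ be an increasing sequence of positive integers which is \emph{lacunary}, that is, $\liminf_k n_{k+1}/n_k>1$. Given a mean-zero function $f:\T=\R/\Z\to\R$ and real weights $(c_{k,N})_{k\le N}$, put
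\[
S_N(x)=\sum_{k\le N}c_{k,N}f(n_kx),\qquad \sigma_N=\|S_N\|_2,\qquad h(N)=\sum_{k\le N}c_{k,N}^2 .
\]
We say that the central limit theorem (CLT) holds if $S_N/\sigma_N$ converges in distribution to $\mathcal N(0,1)$. Salem and Zygmund \cite{SZ} proved the CLT for $f(x)=\cos2\pi x$. Kac \cite{Kac46} treated general $f$ for $n_k=2^k$, and asked what happens for an arbitrary lacunary sequence.

There are two obstacles. The first is arithmetic. For $f(x)=\cos2\pi x+\cos4\pi x$, $n_k=2^k-1$ and unit weights, Erd\H os and Fortet found a limit law which is a mixture of Gaussians with different variances; see \cite{Kac49}, and \cite{CL} for generalizations. The second is cancellation. If $f(x)=g(x)-g(2x)$ and $n_k=2^k$, the unweighted sum telescopes, and with slowly varying weights $\sigma_N^2$ can grow much more slowly than $h(N)$.

The general CLTs in the literature exclude both phenomena by hypothesis. Gaposhkin \cite{G70} proved the CLT when, for fixed $j,j'$, the equation $jn_k-j'n_\ell=m$ has a number of solutions bounded uniformly in $m\geq1$. His paper also gives necessary and sufficient conditions \cite[Theorem 1]{G70}. These should be regarded as a precursor of Theorem~\ref{thm:clt} below, although we have not been able to compare the two statements in detail. For unit weights, Aistleitner and Berkes \cite{AB} allowed $o(N)$ solutions and showed by examples that this order is optimal; see \cite{AFP} for a refinement to tail probabilities and \cite{ABT} for a survey. Fr\"uhwirth and Hauke-Treuer \cite[Theorem 1]{FH} extended this to weights. They proved the CLT if $|\hat f(j)|\ll j^{-\rho}$ for some $\rho>1/2$, $|c_{k,N}|\le1$, $h(N)\to\infty$,
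\begin{equation}\label{FH1}
\sup_{m\ge1}\sum_{k,\ell\le N}|c_{k,N}c_{\ell,N}|\,\ind_{[jn_k-j'n_\ell=m]}=o(h(N))\qquad\text{for all }j,j'\in\N,
\end{equation}
and
\begin{equation}\label{FH2}
\sigma_N^2\gg h(N).
\end{equation}
As noted in \cite{FH}, a lower bound like \eqref{FH2} is also used in \cite{Kac46,G66,G70,AB}. When each $n_k$ divides the next, dynamical methods are available instead \cite{CR}, but they do not apply to general lacunary sequences.

In this article we dispense with both \eqref{FH1} and \eqref{FH2}.

\subsection{Main Results}
For $\beta>0$, let $\mathcal H_\beta$ be the space of real mean-zero $f\in L^2(\T)$ with $\sum_{j\ge1}j^{2\beta}|\hat f(j)|^2<\infty$.

\begin{Ass}\label{A1}
We have $f\ne0$ and $f\in\mathcal H_\beta$ for some $\beta>0$.
\end{Ass}

This covers the functions considered in \cite{Kac46,AB,FH}, and H\"older functions of every positive exponent.

\begin{Ass}\label{A2}
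We have $|c_{k,N}|\le1$ for all $k\le N$, and $\sigma_N\to\infty$.
\end{Ass}

No rate of growth is required. Define
\[
L_N(j,j';m)=\sum_{k,\ell\le N}c_{k,N}c_{\ell,N}\ind_{[jn_k-j'n_\ell=m]},\qquad
D_N(m)=\sum_{j,j'\ge1}\hat f(j)\overline{\hat f(j')}\,L_N(j,j';m).
\]
The series converges absolutely by the Cauchy--Schwarz inequality, and
\begin{equation}\label{DN}
D_N(m)=\sum_{u,v\ge1,\ u-v=m}\hat S_N(u)\overline{\hat S_N(v)} .
\end{equation}

\begin{thm}\label{thm:clt}
Let $(n_k)$ be any lacunary sequence, and let Assumptions \ref{A1} and \ref{A2} hold. The following are equivalent.
\begin{enumerate}
\item[(a)] $S_N/\sigma_N\stackrel{w}{\longrightarrow}\mathcal N(0,1)$.
\item[(b)] $\sup_{m\ge1}|D_N(m)|=o(\sigma_N^2)$.
\item[(c)] $\|S_N\|_1/\sigma_N\to\sqrt{2/\pi}$.
\end{enumerate}
\end{thm}

When the CLT fails, the distribution of $S_N$ is still governed by a square function. For real mean-zero $F\in L^2(\T)$ let
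\begin{equation}\label{defV}
V[F](x)=\frac2{\log2}\int_0^\infty\Big|\sum_{z\le u<2z}\hat F(u)e^{2\pi iux}\Big|^2\,\frac{dz}z ,
\end{equation}
so that $\E V[F]=\|F\|_2^2$. Put $V_N=V[S_N/\sigma_N]$.

\begin{thm}\label{thm:mix}
Let $(n_k)$ be any lacunary sequence, and let Assumptions \ref{A1} and \ref{A2} hold. Then $(V_N)$ is uniformly integrable, and for every $t\in\R$,
\[
\E e^{itS_N/\sigma_N}-\E e^{-t^2V_N/2}\longrightarrow0 .
\]
In particular, every weak limit point of $S_N/\sigma_N$ has the law of $\sqrt Y Z$, where $Y\ge0$, $\E Y=1$, and $Z\sim\mathcal N(0,1)$ is independent of $Y$.
\end{thm}

Both theorems rest on a description of all the ways in which \eqref{FH2} can fail. By a \emph{difference operator} we mean an operator of one of the forms
\begin{align*}
Tg(x)&=g(vx)-\cos\omega\cdot g(ux), &&\omega\in\{0,\pi\},\\
Tg(x)&=g(v^2x)-2\cos\omega\cdot g(uvx)+g(u^2x), &&0<\omega<\pi,
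\end{align*}
where $u>v\ge1$ are coprime integers. We call $f$ a \emph{coboundary} if $f=Tg$ for such a $T$ and some $g\in L^2(\T)$. A set of positive numbers is \emph{$K$-sparse} if it has at most $K$ points in each interval $[z,2z]$. Every lacunary sequence is $K$-sparse for some $K$.

\begin{thm}\label{thm:var}
Let $0\neq f\in\mathcal H_\beta$.
\begin{enumerate}
\item[(i)] If $f$ is not a coboundary, then for every finite $K$-sparse $E\subset\N$ and all real $c(n)$,
\[
\Big\|\sum_{n\in E}c(n)f(nx)\Big\|_2^2\asymp_{f,K}\sum_{n\in E}c(n)^2 .
\]
Thus $\sigma_N^2\asymp h(N)$ for every lacunary sequence and all weights.
\item[(ii)] If $f$ is a coboundary, there are a lacunary sequence and weights in $[-1,1]$ with $h(N)\to\infty$ and $\sigma_N=O(1)$.
\item[(iii)] In all cases $f=T_1\cdots T_sg$, where $s\ge0$, the $T_i$ are difference operators, and $g\in\mathcal H_\beta$ is not a coboundary.
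\end{enumerate}
\end{thm}

For $n_k=2^k$ and unit weights, the link between degenerate variance and the equation $f(x)=g(x)-g(2x)$ is classical, going back to Fortet and to Kac \cite{Kac46}.

\begin{rem}
\begin{enumerate}
\item The condition $\sigma_N\to\infty$ cannot be replaced by $h(N)\to\infty$. For $f(x)=\cos2\pi x-\cos4\pi x$, $n_k=2^k$ and unit weights, $S_N$ is uniformly bounded and $\sigma_N=1$, so the conclusion of Theorem~\ref{thm:mix} fails.
\item For the function and sequence of Erd\H os and Fortet with weights in $[-1,1]$, we have $\sigma_N^2=h(N)$, $D_N(1)=\frac14\sum_{k<N}c_{k,N}c_{k+1,N}+O(1)$, and $D_N(m)=O(1)$ uniformly in $m\ge2$. So, if $h(N)\to\infty$, the CLT holds exactly when $\sum_{k<N} c_{k,N}c_{k+1,N}=o(h(N))$. The weights $1,1,-1,-1,\dots$ satisfy this, although they violate \eqref{FH1}.
\item The lower bound in Theorem \ref{thm:var}(i) comes from a compactness argument, and we obtain no rate of convergence. We also do not determine which laws of $Y$ occur.
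\end{enumerate}
\end{rem}

The first corollary is a sufficient condition that does not involve the Fourier coefficients of $f$.

\begin{cor}\label{cor:suff}
Let Assumptions \ref{A1} and \ref{A2} hold, and suppose that $\sup_{m\ge1}|L_N(j,j';m)|=o(\sigma_N^2)$ for all $j,j'$. Then the CLT holds.
\end{cor}

\begin{proof}
Let $f_\eps$ be the trigonometric polynomial from Proposition \ref{prop:approx} below. By \eqref{DN} and Cauchy--Schwarz, replacing $f$ by $f_\eps$ changes $D_N(m)$ by at most $(2\eps+\eps^2)\sigma_N^2$. After the replacement, $D_N(m)$ is a fixed finite linear combination of the $L_N(j,j';m)$. Hence (b) holds.
\end{proof}

This contains \cite[Theorem 1]{FH}. It also shows that under Gaposhkin's Diophantine condition the CLT holds whenever $\sigma_N\to\infty$. The second corollary identifies the exact Diophantine condition for every given sequence and array of weights.

\begin{cor}\label{cor:all}
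Let $(n_k)$ be lacunary, $|c_{k,N}|\le1$ and $h(N)\to\infty$. The CLT holds for all non-coboundaries $f$ satisfying Assumption \ref{A1} if and only if $\sup_{m\ge1}|L_N(j,j';m)|=o(h(N))$ for all $j,j'$. For nonnegative weights, this is condition \eqref{FH1}.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:var}(i) and Corollary \ref{cor:suff}. For necessity, let $j\ne j'$ and $|z|\le1/2$. Take $\hat f(j)=1$ and $\hat f(j')=z$, with all other coefficients of positive index equal to zero. By the triangle inequality $\sigma_N^2\asymp h(N)$ for all sequences and weights, so $f$ is not a coboundary by Theorem \ref{thm:var}(ii). Theorem \ref{thm:clt} gives
\[
L_N(j,j;m)+|z|^2L_N(j',j';m)+\bar zL_N(j,j';m)+zL_N(j',j;m)=o(h(N))
\]
uniformly in $m\ge1$. Now take $z=0$, $z=1/2$ and $z=i/2$.
\end{proof}

\subsection{Notation}
We write $\E$ for integration over $\T$, and $\|F\|_A=\sum_m|\hat F(m)|$. This norm is submultiplicative and dominates $\|F\|_\infty$. Let $\mathcal C_K$ be the set of real sequences on $\N$ with finite $K$-sparse support, and put $S[f,c](x)=\sum_nc(n)f(nx)$.

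Sequences on $\N$ are extended by zero to the multiplicative group $\Q_+$ of positive rationals, and $(a*b)(r)=\sum_{r'\in\Q_+}a(r')b(r/r')$. The unit mass at $n$ is $\delta_n$, and $\ord_p$ is the $p$-adic valuation. Let $\ell^2_\beta$ be the space of $a:\N\to\mathbb C$ with $\sum_jj^{2\beta}|a(j)|^2<\infty$. We denote by $a_\nu$ the restriction of $a$ to $[2^\nu,2^{\nu+1})$, so that $\|a_\nu\|_2\ll2^{-\beta\nu}$. For $\phi\in C_c^\infty(\R)$ we put $\tilde\phi(\xi)=\int\phi(t)e^{it\xi}dt$.

\section{Proofs}

\subsection{Heuristic ideas and novelties of the proof}
As usual, we want to replace $f$ by a trigonometric polynomial. Truncating the Fourier series gives an error $\eps\sqrt{h(N)}$, which is useless when $\sigma_N^2=o(h(N))$. Theorem~\ref{thm:var} resolves this. We write $f=T_1\cdots T_sg$, absorb the operators into the weights, and truncate $g$. The error is then at most $\eps\sigma_N$.

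To prove Theorem \ref{thm:var}, we attach to $f$ a randomly twisted Dirichlet series, following Helson \cite{Hel} and Hedenmalm, Lindqvist and Seip \cite{HLS}, and we give it a second variable. If the variance degenerates, this series vanishes along a real curve. Sparsity bounds certain $\ell^1$ norms, and an argument in the spirit of the Beurling--Helson theorem \cite{BH} shows that the curve is a straight line. A line of zeros produces a difference operator. A related statement, for sparse finitely valued configurations on $\Z^d$ with a polynomial annihilator, is due to Herva and Kari \cite{HK}.

For trigonometric polynomials we use the product method of Salem and Zygmund \cite{SZ} and McLeish \cite{McL}. The sum of squares is controlled by an $\ell^1$ and an $\ell^\infty$ bound on its Fourier coefficients, as in \cite{AB}. We cut the frequencies into blocks by pigeonholing, so the block construction of \cite{FH} is not needed. The sum of squares need not be nearly constant, because all nonzero Fourier modes of the product are small.

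\subsection{Prerequisites}
We use two standard facts. First, a distribution on $\R$ which is supported at one point and has a bounded Fourier transform is a multiple of a Dirac mass. Second, if $\tau$ is real and smooth, $\tau''\ne0$ on a compact interval, and $\psi\in C_c^\infty(\R)$ is supported in that interval, then van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} gives
\begin{equation}\label{vdC}
\sup_{\xi\in\R}\Big|\int\psi(y)e^{i(R\tau(y)+\xi y)}dy\Big|\ll_{\tau,\psi}R^{-1/2}\qquad(R\ge1).
\end{equation}

\begin{lem}\label{lem:upper}
Let $f\in\mathcal H_\beta$, $a=\hat f|_\N$ and $c\in\mathcal C_K$. Then
\[
\|S[f,c]\|_2=\sqrt2\,\|a*c\|_2\le\sqrt{2K}\,\|c\|_2\sum_{\nu\ge0}\|a_\nu\|_2,\qquad
\sup_u|\widehat{S[f,c]}(u)|\le K\|c\|_\infty\sum_{\nu\ge0}\|a_\nu\|_2 .
\]
\end{lem}

\begin{proof}
The Fourier coefficient of $S[f,c]$ at $u\ge1$ is $(a*c)(u)$. The sum $(a_\nu*c)(u)=\sum_{jn=u}a_\nu(j)c(n)$ has at most $K$ nonzero terms. This gives the second bound. By Cauchy--Schwarz it also gives $\|a_\nu*c\|_2\le\sqrt K\|a_\nu\|_2\|c\|_2$, and hence the first.
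\end{proof}

\begin{lem}\label{lem:lambda}
There is a homomorphism $\lambda:\Q_+\to(\R,+)$ with $0\le\lambda(j)\le\log j$ for $j\in\N$, such that for every $\kappa\in\R$ the group $H_\kappa=\{r\in\Q_+:\lambda(r)=\kappa\log r\}$ is trivial or infinite cyclic.
\end{lem}

\begin{proof}
For primes $p$, choose $\lambda(p)\in(0,\log2)$ linearly independent over the countable field generated by the logarithms of the primes. If $r,r'\in H_\kappa$ and $r\neq1$, then $\lambda(r)\log r'=\lambda(r')\log r$. By independence, $\ord_p(r)\log r'=\ord_p(r')\log r$ for all $p$. So the exponent vector of $r'$ is proportional to that of $r$, and such $r'$ form a cyclic group.
\end{proof}

Fix such a $\lambda$. Let $\Omega$ be the compact group of characters $\chi$ of $\Q_+$, with its Haar probability measure. The functions $\chi\mapsto\chi(r)$, $r\in\Q_+$, are orthonormal in $L^2(\Omega)$. For $a\in\ell^2_\beta$ consider
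\[
A_\chi(t,y)=\sum_{j\ge1}a(j)\chi(j)j^{it}e^{iy\lambda(j)},
\]
and let $A_\chi^{(\nu)}$ be the partial sum over $j<2^\nu$.

\begin{lem}\label{lem:random}
\begin{enumerate}
\item[(i)] For almost every $\chi$, the sums $A^{(\nu)}_\chi$ converge locally uniformly on $U=\{(t,y)\in\mathbb C^2:|\Im t|+|\Im y|<\beta/2\}$ to a holomorphic function $A_\chi$. If $a\ne0$, then $A_\chi(0,0)\ne0$ with positive probability.
\item[(ii)] Fix $\kappa\in\R$. For almost every $\chi$, the following holds for all $t_1\in\R$ simultaneously: if $A_\chi(t_1-\kappa y,y)=0$ for all real $y$, then
\[
\sum_{j\in rH_\kappa}a(j)\chi(j)j^{it_1}=0\qquad\text{for every }r\in\Q_+ .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the functions $\Phi_\nu(\chi,\cdot)$ are holomorphic on a domain and that
\[
\sum_\nu\sup_z\|\Phi_\nu(\cdot,z)\|_{L^2(\Omega)}<\infty .
\]
By the mean value inequality and Fubini's theorem, almost surely $\sum_\nu\sup_{z\in B}|\Phi_\nu(\chi,z)|<\infty$ for all compact $B$. We use this twice.

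For (i), note that $|j^{it}e^{iy\lambda(j)}|\le j^{\beta/2}$ on $U$. Hence $A^{(\nu+1)}_\chi-A^{(\nu)}_\chi$ has $L^2(\Omega)$ norm $\ll2^{-\beta\nu/2}$ there. Also, $A_\chi(0,0)$ has norm $\|a\|_2$.

For (ii), put $\xi(j)=\lambda(j)-\kappa\log j$, fix $r$, and let $\alpha=\xi(r)$. The series $B_\chi(t)=\sum_{j\in rH_\kappa}a(j)\chi(j)j^{it}$ converges absolutely for $|\Im t|<\beta/2$, since it has one term or runs over a geometric progression. Let
\[
M_{\chi,X}(t)=\frac1X\int_0^XA_\chi(t-\kappa y,y)e^{-i\alpha y}\,dy .
\]
By orthonormality, for $|\Im t|<\beta/2$,
\[
\int_\Omega|M_{\chi,X}(t)-B_\chi(t)|^2d\chi\le\sum_{j:\,\xi(j)\ne\alpha}j^\beta|a(j)|^2\Big|\frac1X\int_0^Xe^{i(\xi(j)-\alpha)y}dy\Big|^2 .
\]
The right side tends to $0$ as $X\to\infty$. So along a sufficiently fast sequence of $X$, almost surely $M_{\chi,X}\to B_\chi$ locally uniformly. The hypothesis gives $M_{\chi,X}(t_1)=0$ for all $X$, whence $B_\chi(t_1)=0$. There are only countably many $r$, so (ii) follows.
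\end{proof}

\subsection{Degenerate variance and coboundaries}

\begin{prop}\label{prop:rigid}
Let $0\ne a\in\ell^2_\beta$, and suppose that for some $K$,
\begin{equation}\label{degen}
\inf\{\|a*c\|_2:\ c\in\mathcal C_K,\ \|c\|_2=1\}=0 .
\end{equation}
Then there are a rational $\theta>1$ and a complex $\zeta$ with $|\zeta|=1$ such that
\begin{equation}\label{lines}
\sum_{k\in\Z}a(r\theta^k)\zeta^k=\sum_{k\in\Z}a(r\theta^k)\bar\zeta^{\,k}=0\qquad\text{for all }r\in\Q_+ .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: an exact null vector.} For $c\in\mathcal C_K$ with $\|c\|_2=1$, let $\gamma_c(r)=\sum_nc(nr)c(n)$ for $r\in\Q_+$. Then $\gamma_c(1)=1$. From $|c(nr)c(n)|\le\frac12(c(nr)^2+c(n)^2)$ and sparsity we get $\sum_{z\le r\le2z}|\gamma_c(r)|\le K$ for all $z>0$. Moreover,
\[
|(a*\gamma_c)(r)|=\Big|\sum_n(a*c)(nr)\,c(n)\Big|\le\|a*c\|_2 .
\]
Take a minimizing sequence in \eqref{degen} along which $\gamma_c$ converges pointwise to some $\gamma:\Q_+\to\R$. Since $|a_\nu*\gamma_c|\le K\|a_\nu\|_2\ll2^{-\beta\nu}$ uniformly in $c$, we may pass to the limit in the convolution. As $\gamma$ is real, we obtain
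\begin{equation}\label{gamma}
\gamma(1)=1,\qquad\sup_{z>0}\sum_{z\le r\le2z}|\gamma(r)|\le K,\qquad a*\gamma=\bar a*\gamma=0 .
\end{equation}

Let $\mathcal K$ be the set of $\kappa\in\R$ for which there is an $M\in\N$ with
\begin{equation}\label{box}
\sum_{r:\ |\log r-R|\le M,\ |\lambda(r)-\kappa R|\le M}|\gamma(r)|\ge\frac1M\qquad\text{for all }R\ge1 .
\end{equation}
For fixed $M$ and finitely many distinct $\kappa$, the ranges of summation are disjoint when $R$ is large. By \eqref{gamma}, their total mass is $O(KM)$. So each $M$ allows only finitely many $\kappa$, and $\mathcal K$ is countable.

\smallskip
\emph{Step 2: distributions carried by the zeros.} For $\chi\in\Omega$ and $y\in\R$, define a tempered distribution on $\R$ by
\[
\mu_{\chi,y}(\phi)=\sum_{r\in\Q_+}\gamma(r)\chi(r)e^{iy\lambda(r)}\tilde\phi(\log r).
\]
By \eqref{gamma}, the series converges absolutely, is continuous in $y$, and is $O(\|\phi\|_{C^2})$ for $\phi$ supported in a fixed bounded interval. Also $\mu_{\chi,y}\ne0$, because its Fourier transform is a measure with an atom at $0$.

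We claim that for almost every $\chi$,
\begin{equation}\label{kill}
A_\chi(\cdot,y)\,\mu_{\chi,y}=0\qquad\text{for all }y\in\R .
\end{equation}
Put $b_\nu=\sum_{\nu'<\nu}a_{\nu'}*\gamma=-\sum_{\nu'\ge\nu}a_{\nu'}*\gamma$. Direct computation gives
\begin{equation}\label{partial}
\mu_{\chi,y}\big(\phi A^{(\nu)}_\chi(\cdot,y)\big)=\sum_rb_\nu(r)\chi(r)e^{iy\lambda(r)}\tilde\phi(\log r).
\end{equation}
On $[z,2z]$, the function $a_{\nu'}*\gamma$ involves only the values of $\gamma$ on $[2^{-\nu'-1}z,2^{1-\nu'}z]$. By Young's inequality, its $\ell^2$ norm on $[z,2z]$ is at most $2K\|a_{\nu'}\|_2$. So $b_\nu$ has $\ell^2$ norm $\ll2^{-\beta\nu}$ on each such interval, and \eqref{partial} has $L^2(\Omega)$ norm $\ll_\phi2^{-\beta\nu}$. For fixed $y$ and $\phi$, it therefore tends to $0$ almost surely. Lemma \ref{lem:random}(i) gives local convergence of $A^{(\nu)}_\chi(\cdot,y)$ in $C^2$, so $\mu_{\chi,y}(\phi A_\chi(\cdot,y))=0$ almost surely. Applying this to a countable dense set of pairs $(y,\phi)$ and using continuity proves \eqref{kill}. The same argument applies to the series $A^*_\chi$ formed with $\bar a$ in place of $a$.

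Now fix one $\chi$ with $A_\chi(0,0)\ne0$, such that Lemma \ref{lem:random}(i), relation \eqref{kill}, and Lemma \ref{lem:random}(ii) for every $\kappa\in\mathcal K$ hold for both $a$ and $\bar a$. This is possible because $\mathcal K$ is countable. We drop the subscript $\chi$.

\smallskip
\emph{Step 3: a curve of zeros.} Let $\Sigma=\{(t,y)\in\R^2:t\in\supp\mu_y\}$. By \eqref{kill}, both $A$ and $A^*$ vanish on $\Sigma$. Since $A(\cdot,0)\not\equiv0$ and $\mu_0\ne0$, there is a least $s\ge1$ such that $\partial_t^sA(t_0,y_0)\ne0$ at some $(t_0,y_0)\in\Sigma$. The function $\partial_t^{s-1}A$ vanishes on $\Sigma$. By the holomorphic implicit function theorem, there are open intervals $I'\ni t_0$ and $I\ni y_0$, and an analytic $\tau:I\to\mathbb C$, such that
\[
I'\cap\supp\mu_y\subseteq\{\tau(y)\}\qquad(y\in I).
\]
Choose $\phi\in C_c^\infty(I')$ with $\phi(t_0)\ne0$. For $y\in I$, the distribution $\phi\mu_y$ is supported in at most one point, and its Fourier transform is bounded by \eqref{gamma}. So it is a point mass, of total mass $\rho(y)=\mu_y(\phi)$. The function $\rho$ is continuous and $\rho(y_0)\ne0$. Shrinking $I$, we may assume that $\rho$ has no zeros on $I$. Then $\tau$ is real, and $(\tau(y),y)\in\Sigma$ for $y\in I$. Taking Fourier transforms,
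\[
\rho(y)e^{-iR\tau(y)}=\sum_r\gamma(r)\chi(r)e^{iy\lambda(r)}\tilde\phi(\log r-R)\qquad(y\in I,\ R\in\R).
\]
Consequently, for $\psi\in C_c^\infty(I)$,
\begin{equation}\label{key}
\Big|\int\psi\rho\Big|\le\sum_r|\gamma(r)|\,|\tilde\phi(\log r-R)|\,\Big|\int\psi(y)e^{i(R\tau(y)+\lambda(r)y)}dy\Big| .
\end{equation}

\smallskip
\emph{Step 4: the curve is a line.} By \eqref{gamma}, the sum $\sum_r|\gamma(r)||\tilde\phi(\log r-R)|$ is bounded uniformly in $R$. If $\tau''\neq0$ on a compact subinterval of $I$, then \eqref{vdC} and \eqref{key}, with $R\to\infty$, give $\int\psi\rho=0$ for all $\psi$ supported there. This is impossible. Hence $\tau(y)=t_1-\kappa y$ for some real $t_1$ and $\kappa$.

Fix $\psi$ with $\int\psi\rho\ne0$. The last factor in \eqref{key} now equals $|\tilde\psi(\lambda(r)-\kappa R)|$. Since $\tilde\phi$ and $\tilde\psi$ decay rapidly, the terms with $|\log r-R|>M$ or $|\lambda(r)-\kappa R|>M$ contribute $o(1)$ as $M\to\infty$, uniformly in $R$. So \eqref{box} holds for large $M$, and $\kappa\in\mathcal K$.

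The functions $A(t_1-\kappa y,y)$ and $A^*(t_1-\kappa y,y)$ vanish for $y\in I$, and so by analyticity for all real $y$. By Lemma \ref{lem:random}(ii),
\[
\sum_{j\in rH_\kappa}a(j)\chi(j)j^{it_1}=\sum_{j\in rH_\kappa}\overline{a(j)}\chi(j)j^{it_1}=0\qquad(r\in\Q_+).
\]
If $H_\kappa$ were trivial, this would force $a=0$. So $H_\kappa=\theta^\Z$ for a rational $\theta>1$, and \eqref{lines} holds with $\zeta=\chi(\theta)\theta^{it_1}$.
\end{proof}

\begin{lem}\label{lem:divide}
If $f\in\mathcal H_\beta$ and $a=\hat f|_\N$ satisfies \eqref{lines}, then $f=Tg$ for a difference operator $T$ and some $g\in\mathcal H_\beta$.
\end{lem}

\begin{proof}
Write $\theta=u/v$ in lowest terms. For $r\in\Q_+$ put
\[
b(r)=\sum_{k\le0}a(vr\theta^k)\zeta^k=-\sum_{k\ge1}a(vr\theta^k)\zeta^k .
\]
The first expression gives $b(r/v)-\bar\zeta b(r/u)=a(r)$, that is, $a=(\delta_v-\bar\zeta\delta_u)*b$.

Suppose that $b(r)\ne0$. Then $vr\theta^k$ and $vr\theta^{k'}$ are integers for some $k\le0$ and $k'\geq1$. The first gives $\ord_p(r)\ge0$ for $p\nmid v$, and the second gives $\ord_p(r)\ge0$ for $p\mid v$. So $b$ is supported on $\N$. By the second expression for $b$ and Minkowski's inequality, the $\ell^2_\beta$ norm of $b$ is at most $\sum_{k\ge1}(v\theta^k)^{-\beta}$ times that of $a$. If $\zeta=\pm1$, we take the real mean-zero $g$ with $\hat g|_\N=b$.

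Otherwise $\bar\zeta^2\neq1$, and
\[
0=\sum_ka(r\theta^k)\bar\zeta^{\,k}=(1-\bar\zeta^2)\sum_kb(r\theta^k/v)\bar\zeta^{\,k}\qquad(r\in\Q_+).
\]
So we may divide once more, with $b,\bar\zeta$ in place of $a,\zeta$. This gives
\[
a=(\delta_{v^2}-2\Re\zeta\cdot\delta_{uv}+\delta_{u^2})*b'
\]
with $b'\in\ell^2_\beta$, and we take $\hat g|_\N=b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
(i) The upper bound is Lemma \ref{lem:upper}. If the lower bound fails, then $f$ is a coboundary by Proposition \ref{prop:rigid} and Lemma \ref{lem:divide}.

(ii) Let $f=Tg$, where $T$ has parameters $u,v,\omega$. For $w,M\in\N$, the sum
\[
\sum_{k=0}^M\cos(k\omega)\,f(wv^{M-k}u^kx)
\]
telescopes to at most four dilates of $g$ with bounded coefficients. On the other hand, $\sum_{k\le M}\cos^2k\omega\to\infty$. Concatenate these blocks of integers for $M=1,2,\dots$, choosing $w=w_M$ so large that the whole sequence is lacunary. In row $N$, use the weights $\cos k\omega$ on the last complete block and $0$ elsewhere.

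(iii) Put $g_0=f$. As long as $g_{s-1}$ is a coboundary, it satisfies \eqref{degen} by (ii). Then Proposition~\ref{prop:rigid} and Lemma~\ref{lem:divide} give $g_{s-1}=T_sg_s$ with $0\neq g_s\in\mathcal H_\beta$. Suppose that this process never stops.

The lowest positive frequency of $g_{s-1}$ is $v$ or $v^2$ times that of $g_s$, where $v$ is the parameter of $T_s$. So $v=1$ for all large $s$. Let $A_{s,\chi}(t)$ be the series $A_\chi(t,0)$ formed with $\hat g_s|_\N$, and write $T_sg(x)=\sum_nP_s(n)g(nx)$. For each fixed $t$, the identity
\[
A_{s-1,\chi}(t)=A_{s,\chi}(t)\sum_nP_s(n)\chi(n)n^{it}
\]
holds in $L^2(\Omega)$. By Lemma \ref{lem:random}(i), we can therefore fix $\chi$ such that all $A_{s,\chi}$ are holomorphic near $\R$, these identities hold for all $s$ and $t$, and $A_{0,\chi}(0)\ne0$. When $v=1$, the finite sum has the factor $1-e^{i\omega}\chi(u)u^{it}$ with $u\ge2$, which vanishes somewhere in $[0,2\pi/\log2]$. Thus $A_{0,\chi}$ has infinitely many zeros in this interval, counted with multiplicity. This is a contradiction.
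\end{proof}

The limit theorems use Theorem \ref{thm:var} through the following consequence.

\begin{prop}\label{prop:approx}
Let $f$ satisfy Assumption \ref{A1}, and let $K\in\N$ and $\eps>0$. There is a real mean-zero trigonometric polynomial $f_\eps$ such that
\[
\|S[f,c]-S[f_\eps,c]\|_2\le\eps\,\|S[f,c]\|_2\qquad\text{for all }c\in\mathcal C_K .
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:var}(iii), $f(x)=\sum_nP(n)g(nx)$, where $P$ is real and finitely supported and $g\in\mathcal H_\beta$ is not a coboundary. Then $S[f,c]=S[g,P*c]$, and $P*c\in\mathcal C_{K'}$ with $K'=K\cdot\#\supp P$. Let $g^{(\nu)}$ be the Fourier partial sum of $g$ over $|j|<2^\nu$, and put $f_\eps(x)=\sum_nP(n)g^{(\nu)}(nx)$. By Lemma \ref{lem:upper} and Theorem \ref{thm:var}(i),
\[
\|S[f-f_\eps,c]\|_2=\|S[g-g^{(\nu)},P*c]\|_2\ll2^{-\beta\nu}\|P*c\|_2\ll2^{-\beta\nu}\|S[f,c]\|_2 .
\]
The implied constants depend only on $g$ and $K'$. Take $\nu$ large.
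\end{proof}

\subsection{A limit theorem for trigonometric polynomials}
For real mean-zero $F\in L^2(\T)$, let $W[F](x)=2|\sum_{u\ge1}\hat F(u)e^{2\pi iux}|^2$. Expanding the square in \eqref{defV} gives
\[
\widehat{V[F]}(m)=2\sum_{u,v\ge1,\ u-v=m}w(u,v)\hat F(u)\overline{\hat F(v)},\qquad w(u,v)=\max\big(0,1-|\log_2(u/v)|\big).
\]
The same formula holds for $W[F]$, with $1$ in place of $w$. Both $\sqrt{V[F](x)}$ and $\sqrt{W[F](x)}$ are seminorms in $F$, and both have $L^2$ norm $\|F\|_2$. Hence, for $\|F\|_2,\|G\|_2\le1$,
\begin{equation}\label{stable}
\big\|\sqrt{V[F]}-\sqrt{V[G]}\big\|_2\le\|F-G\|_2,\qquad\|V[F]-V[G]\|_1\le2\|F-G\|_2,
\end{equation}
and likewise for $W$.

Let $\mathcal P(K,\eta)$ be the set of real mean-zero trigonometric polynomials $F$ whose positive frequencies form a $K$-sparse set, and which satisfy $\|F\|_2\le1$ and $\max_u|\hat F(u)|\le\eta$.

\begin{lem}\label{lem:coeff}
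If $F\in\mathcal P(K,\eta)$, then $\|V[F]\|_A\le K$. Moreover, for $m\ge1$, with $u,v$ running over $\N$,
\[
\sum_{u-v=m}(1-w(u,v))|\hat F(u)\hat F(v)|\le5K\eta^2,\qquad\sum_{u+v=m}|\hat F(u)\hat F(v)|\le2K\eta^2 .
\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz, the squared modulus in \eqref{defV} has $A$-norm at most $K\sum_{z\le u<2z}|\hat F(u)|^2$. Integrating gives the first claim.

In the first sum, the terms with $v<m$ have $u\in[m,2m]$ and contribute at most $K\eta^2$. For $2^\nu m\le v<2^{\nu+1}m$ we have $1-w(u,v)\le\log_2(1+m/v)\le2^{1-\nu}$, so these terms contribute at most $2^{1-\nu}K\eta^2$. Now sum over $\nu\ge0$. In the second sum, $\max(u,v)\in[m/2,m]$, so there are at most $2K$ nonzero terms.
\end{proof}

\begin{prop}\label{prop:poly}
For fixed $K$ and $t$,
\[
\lim_{\eta\to0}\ \sup_{F\in\mathcal P(K,\eta)}\big|\E e^{itF}-\E e^{-t^2V[F]/2}\big|=0 .
\]
\end{prop}

\begin{proof}
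Fix an integer $M\ge3$. Implied constants may depend on $K$, $t$ and $M$. For some $s\in\{0,\dots,M-1\}$, the frequencies $u$ with $\lfloor\log_2|u|\rfloor\equiv s-1$ or $s-2\pmod M$ carry at most $2/M$ of $\|F\|_2^2$. Deleting them leaves $G\in\mathcal P(K,\eta)$ with $\|F-G\|_2\le\sqrt{2/M}$. We have $G=\sum_\nu Y_\nu$, where $Y_\nu$ is real and has its frequencies in
\[
B_\nu\le|u|<B_{\nu+1}/4,\qquad B_\nu=2^{s+\nu M}.
\]
Each $Y_\nu$ has at most $2KM$ frequencies. So, with $Q=\sum_\nu Y_\nu^2$,
\[
\|Y_\nu\|_\infty\le2KM\eta,\qquad\|Q\|_A\le\sum_\nu\|Y_\nu\|_A^2\le2KM .
\]

Let $\Pi_\nu=\prod_{\nu'<\nu}(1+itY_{\nu'})$, and let $\Pi$ be the full product. All these products are bounded in modulus by $e^{t^2Q/2}=O(1)$. For $|y|\le1/2$ we have $e^{iy}=(1+iy)\exp(-y^2/2+O(|y|^3))$. Since $\sum_\nu|Y_\nu|^3=O(\eta)$, it follows for small $\eta$ that
\begin{equation}\label{prod}
e^{itG}=\Pi\,e^{-t^2Q/2}+O(\eta)
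\end{equation}
uniformly on $\T$.

Write $\Pi=1+it\sum_\nu Y_\nu\Pi_\nu$. The frequencies of $\Pi_\nu$ have modulus at most $B_\nu/3$, so those of $Y_\nu\Pi_\nu$ lie in $2B_\nu/3\le|m|\le B_{\nu+1}/3$. These ranges are disjoint and omit $0$. Therefore $\hat\Pi(0)=1$, and for $m\ne0$,
\[
|\hat\Pi(m)|\le|t|\max_\nu\|Y_\nu\Pi_\nu\|_\infty=O(\eta).
\]
As $\|e^{-t^2Q/2}\|_A\le e^{t^2KM}$, Parseval's identity and \eqref{prod} give
\begin{equation}\label{GQ}
\E e^{itG}=\E e^{-t^2Q/2}+O(\eta).
\end{equation}

Next we compare $Q$ with $V[G]$. Both are real and have mean $\|G\|_2^2$. For $m\ge1$,
\[
\hat Q(m)=2\sum_{u-v=m}\hat G(u)\overline{\hat G(v)}+\sum_{u+v=m}\hat G(u)\hat G(v),
\]
where $u,v\geq1$ are restricted to lie in a common block. For $u,v$ in different blocks we have $w(u,v)=0$. So Lemma \ref{lem:coeff} gives $|\hat Q(m)-\widehat{V[G]}(m)|\le12K\eta^2$, and hence
\[
\|Q-V[G]\|_2^2\le12K\eta^2\,\|Q-V[G]\|_A=O(\eta^2).
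\]
Thus \eqref{GQ} holds with $V[G]$ in place of $Q$. Finally, $e^{ity}$ and $e^{-t^2y^2/2}$ are $|t|$-Lipschitz in $y$. By \eqref{stable},
\[
\big|\E e^{itF}-\E e^{-t^2V[F]/2}\big|\le2|t|\sqrt{2/M}+O(\eta).
\]
Let $\eta\to0$, and then $M\to\infty$.
\end{proof}

\subsection{The general case}
Let Assumptions \ref{A1} and \ref{A2} hold, let $\{n_k\}$ be $K_0$-sparse, and put $F_N=S_N/\sigma_N$. Given $\eps>0$, let $d$ be the degree of the polynomial $f_\eps$ from Proposition \ref{prop:approx}, applied with $K_0$. Let $G_N$ be the orthogonal projection of $F_N$ onto the frequencies $\pm jn_k$ with $1\le j\le d$ and $k\le N$. These include all frequencies of $\sum_kc_{k,N}f_\eps(n_kx)$. So Proposition \ref{prop:approx} and Lemma \ref{lem:upper} give
\begin{equation}\label{GN}
\|F_N-G_N\|_2\le\eps,\qquad G_N\in\mathcal P(K,\eta_N),\qquad\eta_N=O(1/\sigma_N)\to0,
\end{equation}
where $K=dK_0$ does not depend on $N$.

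\begin{proof}[Proof of Theorem \ref{thm:mix}]
By \eqref{stable}, \eqref{GN} and Proposition \ref{prop:poly},
\[
\limsup_{N\to\infty}\big|\E e^{itF_N}-\E e^{-t^2V_N/2}\big|\le2|t|\eps ,
\]
and $\eps$ is arbitrary. Also $\|V_N-V[G_N]\|_1\le2\eps$ and $0\le V[G_N]\le K$, which proves uniform integrability. Hence every subsequence has a further subsequence along which $V_N$ converges in distribution to some $Y\ge0$ with $\E Y=1$. Along it, $\E e^{itF_N}\to\E e^{-t^2Y/2}$, which is the characteristic function of $\sqrt YZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We show that (a), (b) and (c) are all equivalent to
\begin{enumerate}
\item[(d)] $V_N\to1$ in probability.
\end{enumerate}
By uniform integrability, (d) is the same as $\|V_N-1\|_1\to0$.

Theorem \ref{thm:mix} shows that (d) implies (a). Since $\|F_N\|_2=1$, the sequence $(F_N)$ is uniformly integrable, so (a) implies (c). Assume (c), and take a subsequence along which $V_N$ converges in distribution to $Y$. Then $\E|\sqrt YZ|=\sqrt{2/\pi}$, so $\E\sqrt Y=1=\E Y$. Hence $Y=1$, which proves (d).

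It remains to treat (b). By \eqref{DN}, we have $\widehat{W[F_N]}(m)=2D_N(m)/\sigma_N^2$. By \eqref{stable}, \eqref{GN} and Lemma \ref{lem:coeff},
\[
\sup_{m\ge1}\big|\widehat{W[F_N]}(m)-\hat V_N(m)\big|\le4\eps+10K\eta_N^2 .
\]
So the left side tends to $0$, and (b) is equivalent to $s_N:=\sup_{m\ne0}|\hat V_N(m)|\to0$. This clearly follows from (d).

Conversely, suppose that $s_N\to0$. On $[0,\infty)$, the function $\Psi(y)=(y-1)(e^{-1}-e^{-y})$ is nonnegative and $2$-Lipschitz, and it is bounded away from $0$ outside every neighbourhood of $1$. Put $U_N=V[G_N]$. Using $\|V_N-U_N\|_1\le2\eps$ twice, and then $\E V_N=1$ and $\|U_N\|_A\le K$, we get
\begin{align*}
\E\Psi(V_N)\le\E\Psi(U_N)+4\eps&\le\E\big[(V_N-1)(e^{-1}-e^{-U_N})\big]+6\eps\\
&\le s_N\|e^{-U_N}\|_A+6\eps\le s_Ne^K+6\eps .
\end{align*}
Letting $N\to\infty$ and then $\eps\to0$ gives $\E\Psi(V_N)\to0$, which implies (d).
\end{proof}

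\begin{thebibliography}{99}
\bibitem{AB} C. Aistleitner and I. Berkes, On the central limit theorem for $f(n_kx)$, \emph{Probab. Theory Related Fields} 146 (2010), 267--289.
\bibitem{ABT} C. Aistleitner, I. Berkes and R. Tichy, Lacunary sequences in analysis, probability and number theory, arXiv:2301.05561.
\bibitem{AFP} C. Aistleitner, L. Fr\"uhwirth and J. Prochno, A sharp threshold for arithmetic effects on the tail probabilities of lacunary sums, arXiv:2511.15595.
\bibitem{BH} A. Beurling and H. Helson, Fourier--Stieltjes transforms with bounded powers, \emph{Math. Scand.} 1 (1953), 120--126.
\bibitem{CL} J.-P. Conze and S. Le Borgne, Limit law for some modified ergodic sums, arXiv:1001.4862.
\bibitem{CR} J.-P. Conze and A. Raugi, Limit theorems for sequential expanding dynamical systems on $[0,1]$, \emph{Contemp. Math.} 430 (2007), 89--121.
\bibitem{FH} L. Fr\"uhwirth and M. Hauke-Treuer, On a problem of Kac concerning anisotropic lacunary sums, arXiv:2501.12763.
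\bibitem{G66} V. F. Gaposhkin, Lacunary series and independent functions, \emph{Russian Math. Surveys} 21:6 (1966), 1--82.
\bibitem{G70} V. F. Gaposhkin, On the central limit theorem for some weakly dependent sequences, \emph{Theory Probab. Appl.} 15 (1970), 649--666.
\bibitem{HLS} H. Hedenmalm, P. Lindqvist and K. Seip, A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$, \emph{Duke Math. J.} 86 (1997), 1--37.
\bibitem{Hel} H. Helson, Compact groups and Dirichlet series, \emph{Ark. Mat.} 8 (1969), 139--143.
\bibitem{HK} P. Herva and J. Kari, On the periodic decompositions of multidimensional configurations, preprint, 2024.
\bibitem{Kac46} M. Kac, On the distribution of values of sums of the type $\sum f(2^kt)$, \emph{Ann. of Math.} 47 (1946), 33--49.
\bibitem{Kac49} M. Kac, Probability methods in some problems of analysis and number theory, \emph{Bull. Amer. Math. Soc.} 55 (1949), 641--665.
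\bibitem{McL} D. L. McLeish, Dependent central limit theorems and invariance principles, \emph{Ann. Probab.} 2 (1974), 620--628.
\bibitem{SZ} R. Salem and A. Zygmund, On lacunary trigonometric series, \emph{Proc. Nat. Acad. Sci. U.S.A.} 33 (1947), 333--338.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\end{thebibliography}
\end{document}
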